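\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\hQ}{\widehat{\mathbb{Q}\pi}}

\begin{document}

\title{Towers of double coverings and the realizability of generalized Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kawazumi and Kuno that the generalized
Dehn twist along a non-simple loop with $\pi_1$-injective regular neighborhood
is not realized by a diffeomorphism. The same argument applies to every loop
which is not homotopic to a power of a simple closed curve.
\end{abstract}

\section{Introduction}

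A Dehn twist acts on the completed group ring of the fundamental group of a
surface as the exponential of an explicit derivation \cite{KK1} \cite{MT}.
The derivation is defined for every loop $C$, simple or not, and its
exponential $t_C$ is called the generalized Dehn twist along $C$. Kuno
\cite{Ku} showed that $t_C$ does not come from a diffeomorphism when $C$ is a
figure eight. Kawazumi and Kuno (\cite{KK3} Theorem 4.3.1) extended this to all
non-simple generic loops whose regular neighborhood is $\pi_1$-injective.

Their proof first localizes the supposed diffeomorphism to a neighborhood of
$C$, and compares it there with $t_C$ up to boundary twists, by results of
\cite{KK2}. It then constructs a self-intersection operation $\mu$ on paths,
extends $\mu$ to completions, and evaluates it on the logarithm of $C$. The
survey \cite{KMT} reports the same argument, and we know of no other.

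In this paper we prove the theorem (Theorem \ref{main}) directly from the
definition of $t_C$, with none of these tools. Let $C_1,\ldots,C_r$ be the
elevations of $C$ to an iterated double covering. If a diffeomorphism realizes
$t_C$, then the $2$-adic logarithm of its action on the homology of the covering
is $v\mapsto\sum_i d_i^{-1}(C_i\cdot v)C_i$, where $d_i$ is the degree of $C_i$
over $C$. So it preserves the non-negative form $\sum_i d_i^{-1}(C_i\cdot v)^2$.
An automorphism of a lattice preserving a positive definite form has finite
order, and hence logarithm zero. This forces $C_i\cdot C_j=0$ for all $i,j$
(Proposition \ref{criterion}), which fails in a suitable covering (Proposition
\ref{tower}).

The hypothesis on the regular neighborhood serves only to show that $C$ crosses
itself essentially. Thus we also find that $t_C$ is realizable only if $C$ is
homotopic to a power of a simple closed curve (Theorem \ref{general}). This
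answers the question of Kuno recalled in \cite{KK3} \S4.2, which is stated as a
conjecture in \cite{KMT} \S3.

The detection of self-intersections in the homology of $p$-coverings is due to
Boggi and Zalesskii \cite{BZ}, and Proposition \ref{tower} is essentially their
result for $p=2$. We include an elementary proof based on the classical tower
construction; for related uses of towers on surfaces, see Malestein and Putman
\cite{MP} and Y\"uksel \cite{Y}. The normalized homology classes of elevations,
which arise here from logarithms, also appear in \cite{BZ} \S4. What we believe
to be new is the link with generalized Dehn twists in \S\ref{sec:criterion}.

\tableofcontents

\section{Loops and towers of double coverings}

Throughout, $S$ is a compact connected oriented surface with non-empty boundary,
from which finitely many interior points may have been removed. We fix
$*\in\partial S$ and put $\pi:=\pi_1(S,*)$, a free group of finite rank, which
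we may assume non-trivial. Let $C$ be a loop in ${\rm Int}(S)$, oriented
arbitrarily, and let $c\in\pi$ represent its free homotopy class.

\subsection{Linked elements}

Give ${\rm Int}(S)$ a complete hyperbolic metric without cusps, so that $\pi$
acts on the universal covering $\HH$ by hyperbolic isometries. We call
$a,b\in\pi\setminus\{1\}$ {\it linked} if their geodesic axes cross.
If $a$ translates an embedded line $A\subset\HH$ along itself, then $A$ joins
the two fixed points of $a$ at infinity and divides $\HH$ into two sides.
Let $B$ be such a line for $b$. When $a$ and $b$ have no common fixed point,
they are linked if and only if the two ends of $B$ lie on different sides of $A$.

\begin{lem}\label{linked}
In each of the following cases, two conjugates of $c$ are linked.
\begin{enumerate}
\item $C$ is a non-simple immersed loop with only transverse double points, and
$\pi_1(N(C))\to\pi_1(S)$ is injective for a closed regular neighborhood $N(C)$.
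\item $C$ is not homotopic to a power of a simple closed curve.
\end{enumerate}
\end{lem}

\begin{proof}
1. By injectivity, each component of the preimage of the graph $C$ in $\HH$ is
a tree. Let $A$ and $B$ be the two lifts of $C$ through a vertex of such a
tree. They are embedded lines, translated by conjugates $a$ and $b$ of $c$.
Two lines in a tree have connected intersection, so $A$ and $B$ meet only at
this vertex, where they cross. If $a$ and $b$ had a common fixed point, they
would have a common non-trivial power, since $\pi$ is discrete. This power would
translate two different lines of the tree, which is impossible. Hence $a$ and
$b$ are linked.

2. The closed geodesic homotopic to $C$ is an iterate of a non-simple prime
geodesic. Two of its lifts cross, and they are the axes of conjugates of $c$.
\end{proof}

\subsection{Elevations with non-zero intersection number}

By a {\it tower} we mean a based covering $S'\to S$ which is a composite of
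finitely many connected double coverings. The {\it elevations} of $C$ are the
components of the pull-back of $S'\to S$ along $C\colon S^1\to S$, regarded as
oriented loops on $S'$. A dot denotes the algebraic intersection number.

\begin{prop}[cf.\ \cite{BZ} \S2]\label{tower}
If two conjugates $a,b$ of $c$ are linked, then there is a tower on which two
elevations of $C$ have non-zero algebraic intersection number.
\end{prop}

\begin{proof}
Let $X\subset{\rm Int}(S)$ be a finite graph onto which $S$ deformation
retracts. Coverings of $S$ correspond to coverings of $X$. The preimage of $X$
in $\HH$ is a tree; let $A$ and $B$ be the axes of $a$ and $b$ in this tree.
Since $a$ and $b$ are linked, $\gamma:=A\cap B$ is a compact segment, possibly a
point, along which $B$ passes from one side of $A$ to the other. For a tower
$S'$, we write $X'\subset S'$ for the preimage of $X$, and
$\alpha,\beta\subset X'$ for the images of $A,B$.

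{\it Step 1. We can make $\alpha$ and $\beta$ embedded circles.}
The graph $\alpha$ is traced by a cyclically reduced edge loop $w$ representing
a power of $a$, so it has no vertex of valence one. If it is not a circle, its
first Betti number is at least $2$, and some non-zero class in
$H^1(\alpha;\Z/2)$ vanishes on $w$. Extend this class to $X'$ and pass to the
associated double covering. The loop $w$ lifts. The new image of $A$ maps onto
$\alpha$, but not injectively, because the covering is non-trivial over
$\alpha$. So the number of cells of the image has increased. This number is at
most twice the length of $w$, hence after finitely many repetitions $\alpha$ is
a circle. It remains a circle in every further finite covering, and we treat $B$
in the same way.

{\it Step 2. We can make $\alpha$ and $\beta$ meet only along the image of
$\gamma$.}
Let $e_1,e_2\subset\beta$ be the images of the two edges of $B$ adjacent to
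$\gamma$. They do not lie in $\alpha$, since the covering map is locally
injective and $\alpha$ is a circle. In particular $\gamma$ does not go all the
way around $\beta$, so it embeds in $X'$, and we identify it with its image.
Extend $\gamma$ slightly into $e_1$ and $e_2$ to an arc $\beta_0\subset\beta$.
Then $\beta_0\cap\alpha=\gamma$.

Cut two copies of $X'$ at the two end points of $\beta_0$ and reglue them
crosswise. In the resulting double covering, $\alpha$ has a lift in the first
copy. The circle $\beta$ has a closed lift which runs in the first copy along
$\beta_0$ and in the second copy elsewhere. These two lifts meet exactly in
$\gamma$. If the double covering is connected, we add it to the tower. If not,
it is trivial, and we already had $\alpha\cap\beta=\gamma$.

Now $\alpha$ and $\beta$ are simple closed curves on $S'$ which meet only in
$\gamma$. Near $\gamma$ they look like $A$ and $B$, so $\alpha\cdot\beta=\pm1$.
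The elevations of $C$ corresponding to $a$ and $b$ are homotopic to non-zero
powers of $\alpha$ and $\beta$, and the proposition follows.
\end{proof}

\section{Application to generalized Dehn twists}

In this section we show that a realizable twist admits no tower as in
Proposition \ref{tower}, and deduce the theorems.

\subsection{Generalized Dehn twists}

We use the definition in \cite{KK3} \S4.1. Let $I\subset\Z\pi$ and
$I_\Q\subset\Q\pi$ be the augmentation ideals, and
$\hQ:=\varprojlim_n\Q\pi/I_\Q^n$. Take $C$ and a based loop $x$ in general
position. For $p\in C\cap x$, let $\varepsilon_p$ be the local intersection
number of $C$ and $x$. Let $c_p\in\pi$ be the conjugate of $c$ obtained by
following $x$ up to $p$, going once around $C$, and returning the same way.
The action $\sigma$ of free loops on $\Q\pi$ by derivations is given by
$\sigma(C)x=\sum_p\varepsilon_p c_p x$. Writing $|\ |$ for the passage from
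based loops to free loops, we get
$$\sigma(|c^j|)x=j\sum_p\varepsilon_p c_p^{\,j}x,\qquad\text{hence}\qquad
\sigma(|f(c)|)x=\sum_p\varepsilon_p c_pf'(c_p)x$$
for any polynomial $f$, and by continuity for any $f\in\Q[[t-1]]$. Put
$L(C):=|\frac12(\log c)^2|$. Then $D:=\sigma(L(C))$ is a continuous derivation
of $\hQ$, and
\begin{equation}\label{D}
Dx=\sum_{p\in C\cap x}\varepsilon_p(\log c_p)\,x\qquad(x\in\pi).
\end{equation}
The {\it generalized Dehn twist} along $C$ is $t_C:=\exp(D)$. For $k\ge1$, we
say that a diffeomorphism $\varphi$ of $S$ fixing $\partial S$ pointwise
{\it realizes} $t_C^k$ if it acts on $\hQ$ as $\exp(kD)$.

\begin{rem}\label{groupoid}
In \cite{KK3}, the twist acts on all paths between points of a set
$E\subset\partial S$ which meets every boundary component. It is called
realizable if it lies in the image of the Dehn--Nielsen homomorphism
$\widehat{\sf DN}$. Taking $*\in E$, we see that this implies realizability in
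the above sense. So our non-realizability results hold for every such $E$.
\end{rem}

\subsection{An obstruction in the homology of a tower}\label{sec:criterion}

\begin{prop}\label{criterion}
Assume $t_C^k$ is realized by a diffeomorphism for some $k\ge1$. Then the
elevations $C_1,\ldots,C_r$ of $C$ to any tower $S'$ satisfy $C_i\cdot C_j=0$
for all $i,j$.
\end{prop}

Put $K:=\pi_1(S')\subset\pi$ and $V:=H_1(S';\Z)$, and write $[h]\in V$ for the
class of $h\in K$. Let $d_i$ be the degree of $C_i$ over $C$. We define a linear
map $T$ on $V\otimes\Q$, and truncations $P_n$ of the logarithm, by
$$Tv:=\sum_{i=1}^r\frac{C_i\cdot v}{d_i}\,[C_i],\qquad
P_n(t):=\sum_{j=1}^{n^2}\frac{(-1)^{j-1}}{j}(t-1)^j.$$

The next lemma uses two classical facts. First, $\Z\pi/I^n$ is torsion-free,
since the Magnus expansion identifies it with a truncated free associative ring
(see \cite{MKS} Chapter 5). Thus $\Z\pi\cap I_\Q^n=I^n$. Second, the
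augmentation ideal of the group algebra of a finite $2$-group over $\Z/2$ is
nilpotent.

\begin{lem}\label{log}
Suppose $\varphi$ realizes $t_C^k$ and $\varphi(K)=K$. Let $\varphi_*$ be the
induced automorphism of $V$. Then, for every $v\in V$,
$$\lim_{n\to\infty}P_n(\varphi_*)v=kTv$$
in the $2$-adic topology of $V\otimes\Q$.
\end{lem}

\begin{proof}
Starting from $\pi$, pass repeatedly to the subgroup generated by all squares.
After as many steps as there are double coverings in the tower, we reach a
subgroup $K_0\subset K$ which is normal in $\pi$ and whose index $m$ is a power
of $2$. Write $v=[x]$ with $x\in K$. Each $p\in C\cap x$ corresponds to a
crossing of the lift of $x$ with one elevation $C_i$, and then $c_p^m\in K_0$
and $[c_p^m]=(m/d_i)[C_i]$. Hence
\begin{equation}\label{T}
\sum_p\varepsilon_p[c_p^m]=m\,Tv.
\end{equation}

{\it Step 1. Truncation.}
By (\ref{D}), the derivation $D$ preserves the filtration, vanishes on
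$\Q\pi/I_\Q$, and acts on $I_\Q/I_\Q^2=H_1(S;\Q)$ by $u\mapsto(C\cdot u)[C]$.
This map has square zero. By the Leibniz rule, $D^{j+1}$ annihilates
$I_\Q^j/I_\Q^{j+1}$, so $D^{n^2}$ annihilates $\Q\pi/I_\Q^n$. On this quotient
we therefore have $(\varphi-1)^{n^2}=0$ and $kD=\log\varphi=P_n(\varphi)$. Also
$m\log c_p=\log c_p^m$ equals $P_n(c_p^m)$ there. So (\ref{D}) gives
$$z_n:=mP_n(\varphi)(x)-k\sum_p\varepsilon_pP_n(c_p^m)\,x\ \in\ I_\Q^n.$$
If $\ell_n$ is the least common multiple of $1,2,\ldots,n^2$, then
$\ell_nz_n\in\Z\pi\cap I_\Q^n=I^n$.

{\it Step 2. Projection to $V$.}
Choose a representative $s$ of each coset $Ks$, with $1$ representing $K$.
Define a linear map $\rho\colon\Q\pi\to V\otimes\Q$ by $\rho(hs):=[h]$ for
$h\in K$. For $h,h'\in K$ and $g\in\pi$ we have $\rho(hg)=[h]+\rho(g)$, and hence
\begin{equation}\label{rho}
\rho((h-1)g)=[h],\qquad\rho((h-1)(h'-1)g)=0.
\end{equation}
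In particular $\rho(P_n(c_p^m)x)=[c_p^m]$. Since
$\rho(\varphi^j(x))=\varphi_*^jv$, it follows from (\ref{T}) that
$$\rho(z_n)=m\,\bigl(P_n(\varphi_*)v-kTv\bigr).$$

{\it Step 3. The estimate.}
Let $J$ be the kernel of $\Z\pi\to\Z[\pi/K_0]$. As $K_0$ is normal, $J^2$ is
spanned by the elements $(h-1)(h'-1)g$ with $h,h'\in K_0$ and $g\in\pi$. Thus
$\rho(J^2)=0$ by (\ref{rho}). As $\pi/K_0$ is a finite $2$-group,
$I^\nu\subset J+2\Z\pi$ for some $\nu\ge1$. Then
$I^{\nu(j+1)}\subset J^2+2^j\Z\pi$ for all $j\ge0$, and we obtain
$$\ell_n\,\rho(z_n)\in\rho(I^n)\subset2^{\lfloor n/\nu\rfloor-1}V
\qquad(n\ge\nu).$$
The largest power of $2$ dividing $\ell_n$ is at most $n^2$. Therefore
$\rho(z_n)\to0$ in the $2$-adic topology.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
Let $\varphi$ realize $t_C^k$. Since $\pi$ has only finitely many subgroups of a
given finite index, we may replace $\varphi$ by a power, and $k$ by the
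corresponding multiple, so that $\varphi(K)=K$. Then $\varphi$ lifts to $S'$, and
$\varphi_*$ preserves the intersection pairing. By Lemma \ref{log}, $\varphi_*$
also commutes with $T$. Hence it preserves the quadratic form
$$F(v):=(Tv)\cdot v=\sum_{i=1}^r\frac{(C_i\cdot v)^2}{d_i},$$
and its zero set $V_0=\{v\in V;\ C_i\cdot v=0\text{ for all }i\}$.

The form $F$ is positive definite on the lattice $V/V_0$. So some power
$\varphi_*^e$, $e\ge1$, acts trivially on $V/V_0$. This implies
$P_n(\varphi_*^e)v\cdot C_j=0$ for all $n$, $j$ and $v\in V$. Applying Lemma
\ref{log} to $\varphi^e$, which realizes $t_C^{ke}$, we get $Tv\cdot C_j=0$.
For $v=[C_j]$ this says $F([C_j])=0$, that is, $C_i\cdot C_j=0$ for all $i$.
\end{proof}

\subsection{Twists which are not realized by diffeomorphisms}

\begin{thm}[Kawazumi--Kuno \cite{KK3} Theorem 4.3.1]\label{main}
Let $C\subset{\rm Int}(S)$ be a non-simple immersed loop with only transverse
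double points. If the inclusion of a closed regular neighborhood $N(C)$ induces
an injection $\pi_1(N(C))\to\pi_1(S)$, then $t_C$ is not realized by a
diffeomorphism.
\end{thm}

\begin{thm}\label{general}
Let $C\subset{\rm Int}(S)$ be any loop which is not homotopic to a power of a
simple closed curve. Then no power $t_C^k$, $k\ge1$, is realized by a
diffeomorphism.
\end{thm}

\begin{proof}[Proof of Theorems \ref{main} and \ref{general}]
In both cases two conjugates of $c$ are linked, by Lemma \ref{linked}. By
Proposition \ref{tower}, two elevations of $C$ to some tower have non-zero
algebraic intersection number. By Proposition \ref{criterion}, no power $t_C^k$
with $k\ge1$ is realized by a diffeomorphism.
\end{proof}

\begin{rem}
The converse of Theorem \ref{general} is known. For a simple closed curve $C_0$,
the twist $t_{C_0}$ is realized by the right handed Dehn twist (\cite{KK2}
Theorem 5.2.1), and $L(C_0^j)=j^2L(C_0)$. Thus $t_C$ is realized by a
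diffeomorphism if and only if $C$ is homotopic to a power of a simple closed
curve.
\end{rem}

\end{document}
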